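\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Cay}{{\rm Cay}}
\newcommand{\lcm}{{\rm lcm}}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OG}{\mathcal{OG}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\br}{\mathbf{r}}

\title[Edge-transitive graphs with cyclic normal quotients]
{Finite edge-transitive graphs of arbitrary valency with cyclic normal quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

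\begin{document}

\begin{abstract}
We consider finite connected graphs $\Ga$ with an edge-transitive group $G$, and those $G$-normal quotients of $\Ga$ which are cycles. Al-bar, Al-kenani, Muthana and Praeger classified the joint quotient of two independent cycles when $\Ga$ is $G$-oriented of valency four. We classify the joint quotient of any number of cycles, for every valency and every edge-transitive group. It is an explicit graph determined by the cycle lengths and two binary linear codes. In particular a vertex-transitive pair of valency $m$ has at most $m_2-1$ maximal cyclic normal quotients, where $m_2$ is the $2$-part of $m$, and this bound is sharp. We determine exactly which systems of maximal cyclic normal quotients occur, and show that in valency at least three each occurs infinitely often with $G=\Aut(\Ga)$. The case of valency four solves a problem of those authors.
\end{abstract}

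\maketitle

\section{Introduction}\label{sec:intro}

Cycles are the least tractable of the degenerate graphs that arise in the normal quotient analysis of oriented graphs of valency four, begun in \cite{global}. Al-bar, Al-kenani, Muthana and Praeger \cite[Theorem 2]{AAMP} proved that such a graph with two `independent' cyclic normal quotients has vertex stabilisers of order $2$, and is a normal cover of a member of one of five explicit families. Poznanovi\'c and Praeger later identified the basic members of these families \cite{PPind}, and described the basic pairs of cycle type without independent quotients \cite{PPcyc}. These results assume valency four, assume an orientation, and treat at most two cycles at a time. Here we remove all three restrictions from the classification in \cite{AAMP}, and we prove a converse which says exactly which collections of cycles can occur. Subsection~\ref{sub:compare} relates this to the earlier work.

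\medskip\noindent
{\bf Pairs and their cyclic normal quotients:}\quad
A \emph{pair} $(\Ga,G)$ consists of a finite connected simple graph $\Ga$ of minimum valency at least $2$ and an edge-transitive group $G\leq\Aut(\Ga)$. There are three \emph{kinds} of pair. If $G$ is vertex-transitive we call the pair \emph{transitive} and write $m$ for its valency. It is then either \emph{arc-transitive} or \emph{oriented} (that is, $\frac12$-transitive). Otherwise the pair is \emph{intransitive}: the two vertex-orbits form a bipartition, and we write $m,m'$ for their valencies. The oriented pairs of valency four form the family $\OG(4)$.

For $N\trianglelefteq G$, the \emph{normal quotient} $\Ga_N$ is the simple graph on the $N$-orbits in which two orbits are adjacent when an edge of $\Ga$ joins them. If $\Ga_N$ has the same valency as $\Ga$, then $\Ga$ is a \emph{normal cover} of it. We call $\Ga_N$ \emph{cyclic} if it is a cycle $C_r$ with $r\geq3$, and in that case we always take $N$ to be the whole kernel of the action of $G$ on $\Ga_N$. A cyclic $\Ga_N$ is \emph{maximal} if no $\Ga_M$ with $M<N$ is cyclic. For an oriented pair, it is \emph{oriented} if it inherits the orientation of $\Ga$.

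The \emph{joint quotient} of cyclic normal quotients $\Ga_{N_1},\dots,\Ga_{N_k}$ is $(\Ga_K,G/K)$, where $K=\bigcap_i N_i$. Following \cite{AAMP}, two of them are \emph{independent} if their joint quotient is not a cycle. The largest size of a pairwise independent family turns out to be the number of maximal cyclic normal quotients (Corollary~\ref{cor:type}).

\medskip\noindent
{\bf Questions and results:}\quad
How large can a pairwise independent family be? What is its joint quotient? Which lengths can the maximal cycles have? We answer the first question first. Let $m_2$ denote the largest power of $2$ dividing $m$.

\begin{theorem}\label{thm:bound}
Let $(\Ga,G)$ be a pair with $k\geq1$ pairwise independent cyclic normal quotients, and let $x$ be a vertex.
\begin{enumerate}
\item[(a)] If the pair is transitive then $k\leq m_2-1$, and $k\leq m_2/2$ if $\Ga$ is not bipartite. If $k\geq m/2$, then $m$ is a power of $2$, $\Ga$ is a normal cover of the joint quotient, and $G_x$ is elementary abelian of order $m$ or $m/2$.
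\item[(b)] If the pair is intransitive then $k\leq(m_2-1)(m'_2-1)$.
\item[(c)] For each even $m\geq4$, both bounds in {\rm(a)} are attained by arc-transitive pairs and by oriented pairs, and $|G_x|$ is unbounded for both kinds whenever $k<\min\{m_2,m/2\}$. The bound in {\rm(b)} is attained for all even $m,m'$ not both $2$. All these examples may be chosen with $G=\Aut(\Ga)$.
\end{enumerate}
\end{theorem}

The joint quotients have the following parameters. Subgroups of $\{\pm1\}^k$ are binary linear codes written multiplicatively, and `projective' below has its usual meaning for codes.

\begin{definition}\label{def:datum}
Let $\br=(r_1,\dots,r_k)$, with $k\geq1$ and each $r_i\geq3$. Let $E=\{\pm1\}^k$, with coordinate characters $\chi_1,\dots,\chi_k$, and write $\pm1$ also for the constant vectors.
\begin{enumerate}
\item[(a)] A \emph{transitive datum} is a triple $(\br;U,A)$ with $A\leq U\leq E$ and $|U:A|\leq2$, such that each $\chi_i$ is nontrivial on $U$. We put $c=1$ if $A=U$, and otherwise fix $c\in U\setminus A$. The datum is \emph{folded} if all $r_i$ are odd and $-1\in cA$.
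\item[(b)] An \emph{intransitive datum} is a triple $[\br;A,B]$ with $A,B\leq E$ and all $r_i$ even, such that each $\chi_i$ is nontrivial on both $A$ and $B$. We put $U=AB$.
\end{enumerate}
A datum is \emph{projective} if the restrictions of the $\chi_i$ to $U$ are pairwise distinct.
\end{definition}

Construction~\ref{con:model} attaches to each datum $\cD$ a pair, its \emph{model}, with \emph{coordinate quotients} $C_{r_1},\dots,C_{r_k}$. The group of the model consists of affine maps of the ring $R=\ZZ_{r_1}\times\dots\times\ZZ_{r_k}$. For a transitive datum the graph is as follows. Let $I$ be the additive subgroup of $R$ generated by all $1-u$ with $u\in U$. If $\cD$ is folded the graph is $\Cay(I,U)$. Otherwise it is bipartite, with parts copies of $I$ and $1+I$, and $t\in I$ is joined to $t+u$ for each $u\in U$. Our main result is that there are no other joint quotients.

\begin{theorem}\label{thm:main}
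Let $(\Ga,G)$ be any pair, with cyclic normal quotients $\Ga_{N_i}\cong C_{r_i}$ for $1\leq i\leq k$. Then there is a datum $\cD$ as in Table~$\ref{tbl:kinds}$ for which the following hold.
\begin{enumerate}
\item[(a)] The joint quotient is isomorphic to the model of $\cD$, with $\Ga_{N_i}$ corresponding to the $i$th coordinate quotient.
\item[(b)] $\Ga_{N_i}$ and $\Ga_{N_j}$ are independent if and only if $\chi_i\neq\chi_j$ on $U$.
\item[(c)] For an oriented pair, $\Ga_{N_i}$ is oriented if and only if $\chi_i(A)=1$. In particular at most one member of a pairwise independent family is oriented.
\item[(d)] If the pair is transitive and $|U|=m$, then $\Ga$ is a normal cover of the model and $G_x\cong A$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\begin{tabular}{llll}
Kind of $(\Ga,G)$ & $\cD$ & Conditions & Valency of model\\ \hline
arc-transitive & $(\br;U,A)$ & $A=U$, and $|A|$ divides $m$ & $|U|$\\
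oriented & $(\br;U,A)$ & $|A|$ divides $m/2$ & $|U|$\\
intransitive & $[\br;A,B]$ & $|A|$ divides $m$, $|B|$ divides $m'$ & $|A|,\ |B|$\\ \hline
\end{tabular}
\medskip
\caption{Table for Theorems~\ref{thm:main} and~\ref{thm:types}}\label{tbl:kinds}
\end{table}

The \emph{type} of a pair with a cyclic normal quotient is the datum given by Theorem~\ref{thm:main} for the family of all its maximal cyclic normal quotients. It is well defined up to permuting coordinates and, for intransitive pairs, interchanging $A$ and $B$. A projective datum is \emph{saturated} if the coordinate quotients are precisely the maximal cyclic normal quotients of its model. Proposition~\ref{prop:rho} makes this an arithmetic condition for every datum, and part (b) below states the outcome in the transitive case.

\begin{theorem}\label{thm:types}
\begin{enumerate}
\item[(a)] Fix a kind of pair and its valency or valencies, not all equal to $2$. A datum is the type of such a pair if and only if it is saturated and satisfies the relevant line of Table~$\ref{tbl:kinds}$. It is then the type of such pairs $(\Ga,\Aut(\Ga))$ of arbitrarily large girth.
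\item[(b)] Let $(\br;U,A)$ be projective. For a nontrivial character $\psi$ of $U$, put $r_\psi=r_i$ if $\psi=\chi_i|_U$, and $r_\psi=2$ if there is no such $i$. The datum is saturated if and only if it is folded or satisfies the following condition.
\begin{enumerate}
\item[(S)] For each nontrivial $\psi$ there is $t:U\to\ZZ$ with sum zero such that $r_{\psi'}^{-1}\sum_u t(u)\psi'(u)$ is an integer for every nontrivial character $\psi'$, and is odd for $\psi'=\psi$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Call a transitive pair \emph{basic} if $\Ga_N$ has smaller valency than $\Ga$ whenever $1\neq N\trianglelefteq G$. For $\OG(4)$ this is the notion used in \cite{global}. Let $\delta_i\in E$ have its only entry $-1$ in position $i$.

\begin{theorem}\label{thm:basic}
The model of a projective datum $(\br;U,A)$ is basic if and only if
\begin{enumerate}
\item[(i)] for each $i$, either $r_i=4$, or $\delta_i\in U$ and $r_i\in\{p_i,2p_i\}$ for an odd prime $p_i$; and
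\item[(ii)] if no $r_i$ equals $4$ and $-1\in cA$, then all $r_i$ are odd.
\end{enumerate}
Every basic transitive pair with at least $m/2$ pairwise independent cyclic normal quotients is one of these models.
\end{theorem}

The models are constructed in Section~\ref{sec:con}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:quot} contains the proofs of Theorems~\ref{thm:types}(b) and~\ref{thm:basic}, and Section~\ref{sec:cover} completes those of Theorems~\ref{thm:bound} and~\ref{thm:types}.

\medskip\noindent
{\bf Remark}\quad
As in \cite{AAMP}, it is the joint quotient that is classified, and we do not attempt to list its covers. The last sentence of Theorem~\ref{thm:basic} says nothing about basic pairs whose joint quotient has smaller valency, and we leave these open.

\begin{problem}
Describe the basic transitive pairs of valency $m>4$ whose type has $|U|<m$. (For $\OG(4)$ this is done in \cite{PPcyc}.)
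\end{problem}

\subsection{Comparison with earlier work}\label{sub:compare}
For $(\Ga,G)\in\OG(4)$ and two independent quotients, Theorem~\ref{thm:main} forces $U=\{\pm1\}^2$ and $|A|=2$. This recovers \cite[Theorem 2]{AAMP}. Lines 1 and 2 of \cite[Table 1]{AAMP} are the models with $A=\la(-1,1)\ra$, and lines 3--6 are those with $A=\la(-1,-1)\ra$. For these data Theorem~\ref{thm:basic} gives the list of Poznanovi\'c and Praeger \cite[Theorem 1]{PPind}. Our proof starts from the embedding of $G/K$ in a product of dihedral groups used in \cite[Lemma 3.1]{AAMP}. The new point is to treat that product as an affine group over $R$, so that the neighbours of a vertex are labelled by a group.

Our results are also new in valency four. Particular pairs with three independent cycles can be read off from \cite[Theorem 1.3]{families}, and part (a) below gives all the possibilities. Part (b) solves \cite[Problem 2]{AAMP}, which asks for the maximal cyclic normal quotients of the pairs in \cite[Table 1]{AAMP} and for the isomorphisms between those pairs.

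\begin{corollary}\label{cor:four}
{\rm(a)} Let $m\equiv4\pmod 8$. A nonempty list of cycles, each marked as oriented or not, is the list of maximal cyclic normal quotients of an oriented pair of valency $m$ if and only if it consists of
\begin{enumerate}
\item[(i)] one cycle; or
\item[(ii)] two cycles of odd length, exactly one of them oriented; or
\item[(iii)] two cycles of even length, at most one of them oriented, with lengths not both divisible by $4$; or
\item[(iv)] three cycles of even length, exactly one of them oriented, such that the number of lengths congruent to $2$ modulo $4$ is not $1$.
\end{enumerate}
Each such list occurs for infinitely many $\frac12$-arc-transitive graphs with their full automorphism groups.

{\rm(b)} The maximal cyclic normal quotients of the pairs in \cite[Table 1]{AAMP} have the lengths in Table~$\ref{tbl:four}$. Two of these pairs are isomorphic if and only if they have the same oriented length (or none) and the same multiset of unoriented lengths.
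\end{corollary}

\begin{table}[ht]
\begin{tabular}{llll}
Pair & Conditions & Oriented & Unoriented\\ \hline
$(\Ga(r,s),G(r,s))$ & $r,s$ odd & $s$ & $r$\\
 & $r+s$ odd & $\lcm(2,s)$ & $\lcm(2,r)$\\
$(\Ga^+(r,s),G^+(r,s))$ & $\gcd(r,s)\equiv2\pmod4$ & $s$ & $r$\\
 & $4\mid\gcd(r,s)$ & $s$ & $r,\ 4$\\
$(\Ga(r,s),H(r,s))$ & $r$ odd, $s$ even & none & $2r,\ s$\\
$(\Ga^+(r,s),H^+(r,s))$ & $\gcd(r,s)\equiv2\pmod4$ & none & $r,\ s$\\
 & $4\mid\gcd(r,s)$ & $4$ & $r,\ s$\\
$(\Ga_2(r,s),G_2(r,s))$ & $r,s$ odd & none & $2r,\ 2s$\\ \hline
\end{tabular}
\medskip
\caption{Table for Corollary~\ref{cor:four}(b), in the notation of \cite{AAMP}}\label{tbl:four}
\end{table}

The corollary is proved in Section~\ref{sec:four}.

The assertions about full automorphism groups depend on lifting a prescribed group to a cover with no further automorphisms. This problem was studied by Poto\v{c}nik and Spiga \cite{PS}, and solved by Spiga \cite[Theorem 1.1]{Spiga} with a covering group that is a $p$-group. His theorem already yields $\frac12$-arc-transitive graphs with independent cyclic normal quotients, a possibility raised in \cite{AAMP}. However a $p$-cover can lengthen the cycles, so it does not control the type. We need a \emph{perfect} covering group, and obtain one in Proposition~\ref{prop:perfect} from small cancellation theory. As in \cite{Spiga}, the automorphisms of the cover are controlled through its short closed walks.

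\section{Constructions}\label{sec:con}

\subsection{Notation}
Groups act on the right. For basic facts about edge-transitive graphs see \cite{GR}. We write $\Ga(x)$ for the set of neighbours of $x$. An \emph{isomorphism} of pairs is a graph isomorphism that carries one group onto the other.

As each $r_i\geq3$, we may regard $E$ as a group of units of $R=\prod_i\ZZ_{r_i}$. For a unit $e$ and an element $t$ of a commutative ring, $[e,t]$ denotes the map $\xi\mapsto\xi e+t$, and $e$ is its \emph{linear part}. Thus
\[
[e,t][e',t']=[ee',te'+t'].
\]
When $C_r$ is labelled cyclically by $\ZZ_r$, its automorphisms are the maps $[\pm1,t]$.

\subsection{The models}

\begin{construction}\label{con:model}
Let $\cD$ be a datum, and let $G_0=\{[a,0]\mid a\in A\}$.

(a) If $\cD=(\br;U,A)$, let $\gamma=[-c,1]$ and $G=\la G_0,\gamma\ra$. The vertices of $\Ga$ are the right cosets of $G_0$ in $G$, and the edges are the sets $\{G_0g,G_0\gamma g\}$ for $g\in G$. Put $x=G_0$ and $y=G_0\gamma$. Neither $G$ nor $y$ depends on the choice of $c$.

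(b) If $\cD=[\br;A,B]$, let $G_1=\{[b,1-b]\mid b\in B\}$ and $G=\la G_0,G_1\ra$. The vertices of $\Ga$ are the right cosets of $G_0$ and of $G_1$ in $G$, and the edges are the sets $\{G_0g,G_1g\}$ for $g\in G$. Put $x=G_0$ and $y=G_1$.

In both cases $G$ acts by right multiplication, and $(\Ga,G)$ is the \emph{model} of $\cD$. The vertex $x^g$ has \emph{label} $0^g\in R$, and $y^g$ has label $1^g$.
\end{construction}

The graph is connected and $G$ is edge-transitive. The action is faithful, since only the identity affine map fixes both $0$ and $1$.

In case (a), $\gamma^{-1}=[-c,c]$ and the neighbours of $x$ are the cosets $G_0\gamma^{\pm1}h$ with $h\in G_0$. Their labels form $A\cup cA=U$. If $A=U$ then $\gamma^2=1$, so there are at most $|U|$ neighbours in either case. Hence the labelling is a bijection $\Ga(x)\to U$. The model is arc-transitive if $A=U$, and is oriented otherwise. In case (b), the labelling gives bijections $\Ga(x)\to A$ and $\Ga(y)\to1-B$.

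Let $I$ be the additive subgroup of $R$ generated by the elements $1-u$ ($u\in U$) in case (a), and by the elements $(1-a)(1-b)$ ($a\in A$, $b\in B$) in case (b). It is invariant under multiplication by $U$. For $J\leq I$ put $T_J=\{[1,t]\mid t\in J\}$, and let $T=T_I$.

\begin{lemma}\label{lem:structure}
\begin{enumerate}
\item[(a)] For a transitive datum, $G=G_0T\cup G_0\gamma T$, that is,
\[
G=\{[a,t],\ [-ca,1+t]\mid a\in A,\ t\in I\}.
\]
If the datum is folded then $G=G_0T$, and $\Ga\cong\Cay(I,U)$ is not bipartite. Otherwise $|G:G_0T|=2$ and $\Ga$ is bipartite. The labelling then maps its parts bijectively onto $I$ and $1+I$, and $t\in I$ is adjacent to $t+u$ for $u\in U$.
\item[(b)] For an intransitive datum, $G=\{[ab,1-b+t]\mid a\in A,\ b\in B,\ t\in I\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $G$ normalises $T$.

(a) We have $(\gamma[a,0])^2=[1,a-c]$ for $a\in A$. The set of $t$ with $[1,t]\in G$ is an additive group invariant under $A$ and $-c$, and hence under $U$. It contains $1-c$ and $1-a$, and so also $1-ca=(1-c)+c(1-a)$. Thus $T\leq G$. The same identity shows that, modulo $T$, the element $\gamma$ has square $1$ and commutes with $G_0$. This gives the description of $G$.

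Now $\gamma\in G_0T$ if and only if $-c\in A$ and $1\in I$. If some $r_i$ is even then $1\notin I$, because $I\subseteq2R$. If all $r_i$ are odd and $-1\in U$, then $2\in I$ and so $1\in I$. Hence $\gamma\in G_0T$ exactly when the datum is folded. In that case $T$ is regular on vertices, and $\Ga$ is regular of odd order, so it is not bipartite. Otherwise $T$ is regular on each of the two orbits of $G_0T$, and these form a bipartition. The adjacencies follow on translating $\Ga(x)$ by $T$.

(b) Here $([b,1-b][a,0])^2=[1,-(1-a)(1-b)]$. So $T\leq G$, the groups $G_0$ and $G_1$ commute modulo $T$, and $G=G_0G_1T$.
\end{proof}

\subsection{Cyclic quotients of the models}
Put $W=U$ for a transitive datum, and $W=A\times B$ (the external direct product) for an intransitive one. A character $\psi:W\to\{\pm1\}$ is \emph{admissible} if it is nontrivial on $U$ in the first case, and on both factors in the second. Through the natural map $W\to U$, each $\chi_i$ gives an admissible character.

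Let $\psi$ be admissible and $r\geq3$, with $r$ even in the intransitive case. We say that $(\psi,r)$ \emph{occurs} if there is a homomorphism $\varphi:G\to\Aut(C_r)$ acting on the generators by
\begin{equation}\label{eq:occurs}
[a,0]\mapsto[\psi(a),0],\qquad \gamma\mapsto[-\psi(c),1],\qquad [b,1-b]\mapsto[\psi(b),1-\psi(b)].
\end{equation}
Here the second rule applies in the transitive case and the third in the intransitive case.

\begin{lemma}\label{lem:occurs}
If $(\psi,r)$ occurs and $N=\ker\varphi$, then $\Ga_N\cong C_r$, and $G$ acts on $\Ga_N$ through $\varphi$.
\end{lemma}

\begin{proof}
In the transitive case, $G\varphi$ is the full dihedral group if $\psi(A)\neq1$. If $\psi(A)=1$ then $\psi(c)=-1$ and $G\varphi$ is the rotation group. In the intransitive case $G\varphi=\la[-1,0],[-1,2]\ra$, whose orbits are the even and the odd elements of $\ZZ_r$.

So in each case $G\varphi$ is edge-transitive on $C_r$, has as many vertex-orbits as $G$, and has stabilisers of $0$ and $1$ equal to $G_x\varphi$ and $G_y\varphi$. Therefore $x^g\mapsto0^{g\varphi}$, $y^g\mapsto1^{g\varphi}$ is a well-defined map whose fibres are the $N$-orbits. It maps the edges of $\Ga$ onto those of $C_r$.
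\end{proof}

Projection to the $i$th coordinate shows that $(\chi_i,r_i)$ occurs. The resulting cycles are the \emph{coordinate quotients}. Their kernels intersect trivially, so the model is their joint quotient.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $(\Ga,G)$ and the $N_i$ be as in the theorem, put $K=\bigcap_iN_i$, and fix an arc $(x,y)$. By edge-transitivity, $x$ and $y$ lie in adjacent vertices of each $\Ga_{N_i}$. There is a unique cyclic labelling of $\Ga_{N_i}$ by $\ZZ_{r_i}$ in which these vertices are $0$ and $1$. Together these labellings give a map $f:V\Ga\to R$, and a homomorphism $\varphi$ from $G$ to the group of maps $[e,t]$ with $e\in E$ and $t\in R$, such that
\[
f(x)=0,\qquad f(y)=1,\qquad f(v^g)=f(v)^{g\varphi},\qquad \ker\varphi=K.
\]
As $G_x\varphi$ fixes $0$, it equals $G_0=\{[a,0]\mid a\in A\}$ for some $A\leq E$. The map $f$ sends the orbit $y^{G_x}$ equivariantly onto $A$, so
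\begin{equation}\label{eq:div}
|A|\ \text{ divides }\ |y^{G_x}|.
\end{equation}
Since $N_i$ is transitive on each of its orbits, every vertex of $\Ga$ has neighbours in both of the adjacent $N_i$-orbits. In particular each coordinate takes both values $\pm1$ on $f(\Ga(x))$, and on $1-f(\Ga(y))$.

\subsection{Transitive pairs}
Choose $g\in G$ with $x^g=y$, and with $y^g=x$ if the pair is arc-transitive. Then $g\varphi=[-c,1]$ for some $c\in E$, and $c=1$ in the arc-transitive case. If $c\in A$ we multiply $g$ on the left by an element of $G_x$ to arrange that $c=1$. Let $U=\la A,c\ra$.

The edges of $\Ga$ are the sets $\{x^h,x^{gh}\}$ with $h\in G$. Hence $\Ga(x)=y^{G_x}\cup(x^{g^{-1}})^{G_x}$, and
\begin{equation}\label{eq:U}
f(\Ga(x))=A\cup cA=U.
\end{equation}
So each $\chi_i$ is nontrivial on $U$, and $\cD=(\br;U,A)$ is a datum. By connectivity $G=\la G_x,g\ra$, and therefore $G\varphi=\la G_0,\gamma\ra$. The $K$-orbits correspond to the right cosets of $KG_x$ in $G$, and so to the right cosets of $G_0$ in $G\varphi$. Under this correspondence the edges of $\Ga_K$ become those of Construction~\ref{con:model}(a), and $f$ becomes the labelling. This proves part (a). The conditions in Table~\ref{tbl:kinds} follow from \eqref{eq:div}, since $|y^{G_x}|$ is $m$ for an arc-transitive pair and $m/2$ for an oriented one. In both cases $|U|$ divides $m$.

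The group induced on $\Ga_{N_i}$ is the rotation group if $\chi_i(A)=1$, and is the full dihedral group otherwise. For an oriented pair the orientation is inherited exactly in the first case. At most one nontrivial character of $U$ is trivial on $A$, so part (c) will follow from part (b).

If $|U|=m$, then $f$ is injective on $\Ga(x)$ by \eqref{eq:U}. Hence $K_x$ fixes every neighbour of $x$. The same holds at every vertex, so $K_x=1$ by connectivity, and $G_x\cong A$. The model has valency $|U|=m$, and part (d) follows.

\subsection{Intransitive pairs}
Each $N_i$-orbit lies in one part of the bipartition, so $r_i$ is even. As $G_y\varphi$ fixes $1$, it equals $G_1=\{[b,1-b]\mid b\in B\}$ for some $B\leq E$. We have $\Ga(x)=y^{G_x}$ and $\Ga(y)=x^{G_y}$, whence $f(\Ga(x))=A$ and $f(\Ga(y))=1-B$. Thus $\cD=[\br;A,B]$ is a datum. By \eqref{eq:div} and its analogue for $y$, it satisfies the last line of Table~\ref{tbl:kinds}. Connectivity gives $G=\la G_x,G_y\ra$. The $K$-orbits correspond to the right cosets of $G_0$ and $G_1$ in $G\varphi$, and part (a) follows as before.

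\subsection{Independence}
The datum of a subfamily is obtained from $\cD$ by deleting the other coordinates. A model is a cycle if and only if $|U|=2$ in the transitive case, and $|A|=|B|=2$ in the intransitive case. A subgroup of $E$ on which every $\chi_i$ is nontrivial has order $2$ exactly when the $\chi_i$ all agree on it. Therefore
\begin{equation}\label{eq:cycle}
\text{a joint quotient is a cycle if and only if its $\chi_i$ all agree on $U$.}
\end{equation}
Applied to the subfamily $\Ga_{N_i},\Ga_{N_j}$, this proves part (b), and completes the proof of Theorem~\ref{thm:main}. \qed

\medskip
Arcs in the same $G$-orbit give the same datum. For an oriented pair, the other orbit on arcs contains $(x,x^{g^{-1}})$. Using this arc replaces $f$ by $cf$, which changes neither $A$ nor $U$. For an intransitive pair, using $(y,x)$ replaces $f$ by $1-f$ and interchanges $A$ and $B$. So the type is well defined. Note also that the datum of the coordinate quotients of the model of $\cD$ is $\cD$ itself.

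\begin{corollary}\label{cor:type}
\begin{enumerate}
\item[(a)] Failure to be independent is an equivalence relation on the cyclic normal quotients of a pair. Each class contains exactly one maximal cyclic normal quotient, and the other members are quotients of it.
\item[(b)] The type of a pair is saturated.
\item[(c)] Two models are isomorphic if and only if they have the same type.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Apply Theorem~\ref{thm:main}(b) to the family of all cyclic normal quotients. By \eqref{eq:cycle} the joint quotient of a class is a cycle, and its kernel lies in the kernel of each member. Cyclic normal quotients with nested kernels are not independent. So this cycle belongs to the class and is its only maximal member.

(b) Let $K$ be the intersection of the kernels of the maximal cyclic normal quotients. By (a), $K$ lies in the kernel of every cyclic normal quotient. Hence $(\Ga,G)$ and $(\Ga_K,G/K)$ have the same cyclic normal quotients, and the latter pair is the model of the type.

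(c) For a model we have $K=1$, so it is isomorphic to the model of its type.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bound}(a) and (b)}
By Theorem~\ref{thm:main}(b) the datum is projective. In the transitive case the $\chi_i$ are distinct nontrivial characters of $U$, and $|U|$ is a power of $2$ dividing $m$. So $k\leq|U|-1\leq m_2-1$.

If $\Ga$ is not bipartite then neither is the model, which is therefore folded by Lemma~\ref{lem:structure}. Thus $-1\in U$. Every $\chi_i$ takes the value $-1$ on this element, so $k\leq|U|/2\leq m_2/2$.

If $k\geq m/2$ then $|U|>m/2$. Hence $|U|=m$, and Theorem~\ref{thm:main}(d) applies.

In the intransitive case the $\chi_i$ are distinct admissible characters of $A\times B$, so $k\leq(|A|-1)(|B|-1)\leq(m_2-1)(m'_2-1)$. \qed

\section{Normal quotients of the models}\label{sec:quot}

In this section $(\Ga,G)$ is the model of a datum $\cD$.

\subsection{The maximal cyclic normal quotients}
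Let $\pi:\ZZ W\to R$ be the natural homomorphism from the integral group ring, and extend characters of $W$ linearly to $\ZZ W$. Define $\hat I\leq\ZZ W$, and a group $\hat G$ of affine maps of $\ZZ W$, by the formulas used for $I$ and $G$. The descriptions of $G$ in Lemma~\ref{lem:structure} hold for $\hat G$, with the same proofs. The map $\pi$ induces an epimorphism $\hat G\to G$ with kernel
\[
\cK=\{[e,t]\in\hat G\mid \pi(e)=1,\ \pi(t)=0\}.
\]
For admissible $\psi$ define
\[
\rho(\psi)=\gcd\{\psi(e)-1,\ \psi(t)\mid[e,t]\in\cK\}.
\]
This is positive, because $\psi(\hat I)\neq0$ and $\hat I\cap\ker\pi$ has finite index in $\hat I$. It is even in the intransitive case, by Lemma~\ref{lem:structure}(b).

\begin{proposition}\label{prop:rho}
The maximal cyclic normal quotients of the model correspond bijectively to the admissible characters $\psi$ with $\rho(\psi)\geq3$, and their lengths are the numbers $\rho(\psi)$. In particular a projective datum is saturated if and only if $\rho(\chi_i)=r_i$ for each $i$, and $\rho(\psi)\leq2$ for every other admissible $\psi$.
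\end{proposition}

\begin{proof}
Take a cyclic normal quotient of length $r$, labelled so that $x,y$ lie in $0,1$. Each $[a,0]$ acts on it as $[\psi(a),0]$, for some character $\psi$ of $A$. In the transitive case $\gamma$ acts as $[-\varepsilon,1]$ with $\varepsilon=\pm1$. If $A=U$ then $\gamma$ interchanges $x$ and $y$, so $\varepsilon=1$. Otherwise $U=A\times\la c\ra$, and we set $\psi(c)=\varepsilon$. In the intransitive case the action of $G_1$ defines $\psi$ on $B$. Thus the action is given by \eqref{eq:occurs} for a unique $\psi$, and Section~\ref{sec:main} shows that $\psi$ is admissible.

With Lemma~\ref{lem:occurs}, this gives a bijection between the cyclic normal quotients and the $(\psi,r)$ that occur. By Theorem~\ref{thm:main}(b), two of them are independent exactly when their characters differ.

Finally, $[e,t]\mapsto[\psi(e),\psi(t)]$, read modulo $r$, is a homomorphism $\hat G\to\Aut(C_r)$ which acts on the generators as in \eqref{eq:occurs}. So $(\psi,r)$ occurs if and only if this homomorphism is trivial on $\cK$, that is, if and only if $r$ divides $\rho(\psi)$. Now apply Corollary~\ref{cor:type}(a).
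\end{proof}

\subsection{Proof of Theorem~\ref{thm:types}(b)}\label{sub:S}
Let $\cD=(\br;U,A)$ be projective. Then $\hat I$ consists of the elements of $\ZZ U$ with coefficient sum zero. For nontrivial $\psi$ let $\theta_\psi=\sum_u\psi(u)u\in\hat I$. We have $\psi(\theta_\psi)=|U|$, and $\psi'(\theta_\psi)=0$ for $\psi'\neq\psi$. Hence $\cK$ contains $[1,r_i\theta_{\chi_i}]$ for each $i$, and contains $[1,\theta_\psi]$ when $\psi$ is not one of the $\chi_i$. Consequently
\begin{equation}\label{eq:odd}
r_i\ \big|\ \rho(\chi_i)\ \big|\ r_i|U|,\qquad\text{and}\qquad \rho(\psi)\ \big|\ |U|\quad\text{for all other $\psi$.}
\end{equation}

Suppose that $\cD$ is folded. Let $q=\lcm(r_1,\dots,r_k)$, which is odd, and let $z\in cA$ be the basis element of $\ZZ U$ with $\pi(z)=-1$. The element $t=q-\frac{q-1}{2}(1+z)$ lies in $1+\hat I$ and has $\pi(t)=0$, so $[-z,t]\in\cK$. As $\psi(t)\in\{1,q\}$, every $\rho(\psi)$ is odd. By \eqref{eq:odd} and Proposition~\ref{prop:rho}, $\cD$ is saturated.

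Suppose that $\cD$ is not folded. Then the elements $[-ca,1+t]$ of $\hat G$ map outside $G_0T$, so $\cK$ consists of the $[1,t]$ with $t\in\hat I$ and $\pi(t)=0$. Since $\psi'(t)$ is even for all $t\in\hat I$ and all $\psi'$, we obtain
\begin{equation}\label{eq:rho}
\rho(\psi)=\gcd\{\psi(t)\mid t\in\hat I,\ \text{and $r_{\psi'}$ divides $\psi'(t)$ for all nontrivial $\psi'$}\}.
\end{equation}
By \eqref{eq:odd}, each $\rho(\psi)/r_\psi$ is a power of $2$. The datum is saturated exactly when all these ratios equal $1$, and by \eqref{eq:rho} this is condition (S). \qed

\subsection{Proof of Theorem~\ref{thm:basic}}
The last assertion follows from the first and Theorem~\ref{thm:bound}(a). So let $\cD=(\br;U,A)$ be projective. Call $N\trianglelefteq G$ \emph{covering} if $\Ga_N$ has valency $|U|$. This holds exactly when the neighbours of a vertex lie in distinct $N$-orbits, and it implies that $N$ is semiregular.

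For a $U$-invariant subgroup $J\leq I$, the group $T_J$ is normal in $G$. The neighbours of $x$ labelled $u,u'$ lie in the same $T_J$-orbit if and only if $1-uu'\in J$. Hence
\begin{equation}\label{eq:cov}
\text{$T_J$ is covering if and only if $1-u\notin J$ for all $u\in U\setminus\{1\}$.}
\end{equation}
The element $\pi(\theta_{\chi_i})\in I$ has $i$th coordinate $|U|$ and all other coordinates zero. So $I$ contains the group $O$ of all elements of $R$ of odd additive order.

Suppose that the model is basic. If an odd prime $p$ divides $r_i$, apply \eqref{eq:cov} to the subgroup $J$ of order $p$ in the $i$th factor of $R$. It follows that $\delta_i\in U$ and that $2$ has order $p$ in $\ZZ_{r_i}$, so $r_i\in\{p,2p\}$.

Next let $q$ be the odd part of $\lcm(r_1,\dots,r_k)$, and take $J=2qI\subseteq4qR$. If $1-u\in J$ with $\chi_j(u)=-1$, then $\gcd(4q,r_j)$ divides $2$, which is impossible as $r_j\geq3$. Thus $T_J$ is covering, and so $J=0$. Each $r_i$ therefore divides $4q$, and (i) follows.

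If (ii) fails then $\Ga$ is bipartite. The joint quotient of the cycles given by the $(\chi_i,p_i)$ is the model of the folded datum $((p_1,\dots,p_k);U,A)$. It has valency $|U|$ and is not bipartite, so it is a proper quotient, a contradiction.

Conversely assume (i) and (ii), and suppose that $N\neq1$ is covering. We have $N\cap T_O=T_J$ for a $U$-invariant $J\leq O$. If some element of $J$ has nonzero $i$th coordinate, then $r_i\neq4$. Multiplying that element by $1-\delta_i$ shows that $J$ contains the subgroup of order $p_i$ in the $i$th factor. This subgroup contains $1-\delta_i$, contrary to \eqref{eq:cov}. Hence $N\cap T_O=1$. So $N$ centralises $T_O$, and embeds in the $2$-group $G/T_O$. Therefore each $h=[e,t]\in N$ satisfies
\begin{equation}\label{eq:h}
\chi_i(e)=1\quad\text{and}\quad t_i\equiv0\pmod{p_i}\qquad\text{whenever }r_i\neq4.
\end{equation}

Suppose that $h\in G_0T$, so that $t\in I\subseteq2R$. By \eqref{eq:h}, $t_i=0$ whenever $r_i\neq4$. In the coordinates with $r_i=4$ we have $(1-u)+(1-u')=1-uu'$, so there $t$ agrees with $1-u$ for some $u\in U$. After multiplying $u$ by suitable $\delta_i$ we have $t=1-u$. Then $x$ and $x^h$ are both neighbours of $y$, by Lemma~\ref{lem:structure}. As $N$ is covering, $x^h=x$ and $h=1$.

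Thus $N\cap G_0T=1$. So $\cD$ is not folded, and $N$ is generated by a central involution $h=[-ca,t]$ with $a\in A$ and $t\in1+I$. If some $r_i=4$, then $h$ induces on the $i$th coordinate quotient a central element of $Z_4$ or $D_8$ with square $1$. Such an element preserves the parity of labels, whereas $t_i$ is odd. Hence no $r_i$ is $4$, and \eqref{eq:h} gives $-ca=1$. By (ii) the datum is folded, a contradiction. \qed

\section{Covers of prescribed type}\label{sec:cover}

\subsection{Covers with perfect covering group}
Here a \emph{multigraph} may have parallel edges but no loops. Each edge consists of two mutually reverse \emph{darts}, and automorphisms are permutations of the darts. A walk is \emph{reduced} if no dart in it is immediately followed by its reverse. A \emph{circuit} is a nonempty closed walk $w$ such that $ww$ is reduced. It is \emph{primitive} if it is not a proper power. The length of $w$ is $|w|$.

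We use two known results. Let $\cR$ be a finite set of cyclically reduced words in a free group $F$ of finite rank, closed under inverses and cyclic shifts. Suppose that $\cR$ satisfies $C'(1/6)$: a common prefix of two distinct members is shorter than one sixth of each. Let $\Pi$ be the quotient of $F$ by the normal closure of $\cR$.
\begin{enumerate}
\item[(F1)] If all members of $\cR$ have length at least $L$, then a nonempty cyclically reduced word that is trivial in $\Pi$ either lies in $\cR$ or has length greater than $5L/3$. This follows from Greendlinger's lemma \cite[Theorem V.4.5]{LS}.
\item[(F2)] $\Pi$ is residually finite. Indeed $\Pi$ is hyperbolic, and acts properly and cocompactly on a CAT(0) cube complex by Wise \cite{Wise}. Such groups are virtually special, and hence residually finite, by Agol \cite[Theorem 1.1]{Agol}.
\end{enumerate}

\begin{proposition}\label{prop:perfect}
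Let $\Sigma$ be a finite connected multigraph with all valencies at least $2$ and some valency at least $3$, and let $X\leq\Aut(\Sigma)$. Then there are finite connected regular covers $\wp:\Ga\to\Sigma$ of arbitrarily large girth such that the covering group $P$ is perfect and $\Aut(\Ga)$ is the lift of $X$. In particular $\Aut(\Ga)/P\cong X$.
\end{proposition}

\begin{proof}
We first recall why any dart $d$ can be joined to any other by a reduced walk. By connectivity it suffices to reach $d^{-1}$. Extend $d$ to a reduced walk until a vertex repeats. If this vertex is not the initial one, retrace the first part of the walk. Otherwise we have traced a cycle. Continue along it, leave it by an edge not on it, and go on until we meet the cycle or repeat a vertex. Return to the cycle, retracing if necessary, and follow it backwards to $d^{-1}$.

It follows that any finite set of reduced walks is contained in a circuit with prescribed first dart. Note also that a product of circuits with the same first dart is a circuit.

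\smallskip\noindent
\emph{Step 1: a marker circuit.}
Call a walk \emph{full} if it uses every edge of $\Sigma$. Choose $\ell_0$ such that every dart begins a full reduced walk of length at most $\ell_0$, and put $\ell=2\ell_0+2$. Fix a cycle $C$ of $\Sigma$, regarded as a primitive circuit. Let $u$ be a circuit with the same first dart that contains every reduced walk of length at most $\ell$. Choose $n$ with $n|C|>|u|+2|C|$, and put
\[
z=C^{n}u\,C^{2n}u\,C^{3n}u.
\]
Let $z^\infty$ be the corresponding periodic walk, indexed by $\ZZ$. In a reduced walk, a \emph{run} is a subwalk which is maximal subject to lying in a single $X$-image of the cycle $C$. A run is \emph{long} if its length is at least $n|C|$.

By the choice of $n$, a long run of $z^\infty$ contains $|C|$ consecutive darts from one of the blocks $C^{jn}$, so it lies in $C$ itself. As $u$ uses an edge outside $C$, the long runs are exactly these blocks, each extended by the same suffix and the same prefix of $u$. Thus each period contains three long runs, of three different lengths. A reflection would reverse their cyclic order, and so
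\begin{enumerate}
\item[($*$)] a shift or reflection of $\ZZ$ which preserves the set of positions of the long runs of $z^\infty$ is a shift by a multiple of $|z|$.
\end{enumerate}
In particular $z$ is primitive.

\smallskip\noindent
\emph{Step 2: circuits generating homology.}
The \emph{class} of a primitive circuit is its orbit under cyclic shifts, reversal and $X$. We claim that the primitive circuits outside any one class generate $H_1(\Sigma,\ZZ)$.

Let $S$ be a cycle, and let $v$ be a circuit with the same first dart that uses an edge outside $S$. The circuit $S^jv$ is a power of a primitive circuit. That circuit uses an edge outside $S$, so it is longer than $S^j$. For large $j$ it therefore lies outside the given class. In homology $S$ is the difference of $S^{j+1}v$ and $S^jv$, and the claim follows.

Take finitely many classes that generate $H_1(\Sigma,\ZZ)$. For each of them, adjoin finitely many classes different from it that also generate. Adjoin the classes of $C$ and $z$ as well. We obtain distinct classes $\cC_1\ni C$, $\cC_2\ni z$, $\cC_3,\dots,\cC_s$, any $s-1$ of which generate $H_1(\Sigma,\ZZ)$.

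\smallskip\noindent
\emph{Step 3: the cover.}
Let $l_j$ be the length of the circuits in $\cC_j$, and let $l=\max_j l_j$. For all large $L>12l$, the prime number theorem provides distinct primes $q_j>l$ with $L\leq q_jl_j\leq3L/2$. The numbers $q_jl_j$ are then distinct.

Let $F$ be the free group with one generator for each edge of $\Sigma$, so that reduced walks are reduced words. Put $\cR=\{w^{q_j}\mid w\in\cC_j,\ 1\leq j\leq s\}$. If powers of primitive words $w,w'$ have a common prefix of length $|w|+|w'|$, then $w=w'$ by the theorem of Fine and Wilf \cite{FW}. So distinct members of $\cR$ have common prefixes of length less than $2l<L/6$, and $C'(1/6)$ holds.

The group $\Pi$ is finitely generated. By (F2) it has a characteristic subgroup $\Pi_0$ of finite index which contains no nontrivial element represented by a word of length at most $3L/2$. Let $\wp:\Ga\to\Sigma$ be the connected regular cover given by the kernel of $\pi_1(\Sigma)\to\Pi/\Pi_0$. A closed walk in $\Sigma$ lifts to closed walks if and only if it represents an element of $\Pi_0$. The group $X$ acts on $F$ preserving $\cR$, so it acts on $\Pi$ preserving $\Pi_0$. It therefore preserves this set of closed walks, and so it lifts to $\Ga$. By (F1),
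\begin{enumerate}
\item[($**$)] the circuits of $\Ga$ of length at most $3L/2$ are exactly the lifts of the members of $\cR$.
\end{enumerate}
In particular $\Ga$ has girth at least $L$.

If $P$ had a quotient of prime order $q$, there would be a nonzero homomorphism $H_1(\Sigma,\ZZ)\to\ZZ_q$ vanishing on $\cR$. It would vanish on every class $\cC_j$ with $q_j\neq q$, contrary to Step 2. So $P$ is perfect.

\smallskip\noindent
\emph{Step 4: the automorphisms.}
Let $h\in\Aut(\Ga)$. By ($**$), a reduced walk in $\Ga$ projects into an $X$-image of $C$ if and only if it is a subwalk of a power of a circuit of length $q_1l_1$. This property is preserved by $h$ and by $h^{-1}$.

Let $\omega$ be a reduced walk in $\Ga$ of length at most $\ell$. Its projection occurs in $u$, so $\omega$ lies in a lift $\zeta$ of $z^\infty$. The walk $\zeta$ repeats a circuit of length $q_2l_2$, and hence so does $\zeta^h$. By ($**$), $\wp(\zeta^h)$ is obtained from $(z^\infty)^g$, for some $g\in X$, by a shift or reflection of the indices. The long runs of both $\wp(\zeta^h)$ and $(z^\infty)^g$ occupy the same positions as those of $z^\infty$. By ($*$), $\wp(\zeta^h)=(z^\infty)^g$, and therefore
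\[
\wp(\omega^h)=\wp(\omega)^g.
\]
If $\wp(\omega)$ is full, this equation determines $g$, and we write $g=g(\omega)$.

For a vertex $v$ of $\Ga$, let $\Omega_v$ be the set of reduced walks from $v$ of length at most $\ell_0+1$ with full projection. Every dart at $v$ begins a member of $\Omega_v$ of length at most $\ell_0$. If $\omega,\omega'\in\Omega_v$ begin with different darts, then $\omega^{-1}\omega'$ is reduced of length at most $\ell$, and so $g(\omega)=g(\omega')$. As $v$ has valency at least $2$, the function $g$ takes a constant value $g_v$ on $\Omega_v$.

Let $d$ be a dart from $v$ to $v'$. Choose $\omega'\in\Omega_{v'}$ of length at most $\ell_0$ not beginning with $d^{-1}$. Then $d\omega'\in\Omega_v$, so $g_v=g_{v'}$. By connectivity all the $g_v$ equal a single $g\in X$, and $\wp(d^h)=\wp(d)^g$ for every dart $d$. Thus $h$ is a lift of $g$.
\end{proof}

\subsection{Realising a datum}

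\begin{lemma}\label{lem:realise}
Fix a kind of pair and its valency or valencies, not all $2$. Let $\cD$ be a datum satisfying the relevant line of Table~$\ref{tbl:kinds}$. Then there are such pairs $(\Ga,G)$, with $G=\Aut(\Ga)$ and of arbitrarily large girth, having a normal subgroup $K$ with the following properties.
\begin{enumerate}
\item[(a)] $(\Ga_K,G/K)$ is the model of $\cD$, and $K$ lies in the kernel of every cyclic normal quotient.
\item[(b)] $\Ga$ is bipartite only if the model is.
\item[(c)] In the transitive case $|G_x|\geq(\mu!)^{r_1}$, where $\mu=m/|A|$ for arc-transitive pairs and $\mu=m/(2|A|)$ for oriented pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\Delta,H)$ be the model, with its arc $(x,y)$. We form a multigraph $\Sigma$ according to the kind.
\begin{itemize}
\item \emph{Arc-transitive:} replace each edge of $\Delta$ by a bundle of $\mu$ parallel edges.
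\item \emph{Oriented:} keep the vertices of $\Delta$, and for each arc $(v,w)\in(x,y)^H$ take a bundle of $\mu$ edges directed from $v$ to $w$.
\item \emph{Intransitive:} replace each vertex of $x^H$ by a bundle of $m'/|B|$ vertices, and each vertex of $y^H$ by a bundle of $m/|A|$ vertices. Join two bundles completely when the corresponding vertices are adjacent.
\end{itemize}
Let $Y$ be the direct product of the symmetric groups on the bundles, and let $X=Y\rtimes H$. Then $\Sigma$ has the required valencies, $X$ is edge-transitive, and its orbits on vertices and darts are of the required kind. Each direct factor of $Y$ fixes some dart, because $\Delta$ contains a cycle.

Apply Proposition~\ref{prop:perfect}, and let $K$ be the preimage of $Y$ in $G=\Aut(\Ga)$. Then $(\Ga,G)$ is a pair of the required kind, and $(\Ga_K,G/K)\cong(\Delta,H)$. An element of $X$ that fixes a dart has a lift that fixes an arc. So $K$ is generated by the perfect group $P$ and elements that fix arcs.

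Since $\Aut(C_r)$ is soluble, $P$ acts trivially on each cyclic normal quotient. So does an element fixing an arc, as it fixes two adjacent vertices of the cycle. This proves (a). The same generators preserve each part of any bipartition of $\Ga$, which proves (b). In the transitive case $Y$ fixes every vertex of $\Sigma$ and there are at least $r_1$ bundles, which gives (c).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:types}(a)}
The conditions are necessary by Theorem~\ref{thm:main} and Corollary~\ref{cor:type}(b). Conversely, suppose that they hold. The pairs in Lemma~\ref{lem:realise} have the same cyclic normal quotients as the model, and hence the same type. As the datum is saturated, this type is the given datum. \qed

\subsection{Proof of Theorem~\ref{thm:bound}(c)}
Let $V$ be an elementary abelian $2$-group, and let $\psi_1,\dots,\psi_k$ be distinct nontrivial characters that generate its dual. Then
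\[
U=\{(\psi_1(v),\dots,\psi_k(v))\mid v\in V\}
\]
is a projective code isomorphic to $V$. If $|V|$ divides $m$, we apply Lemma~\ref{lem:realise} with $A=U$ to get arc-transitive pairs, and with $|U:A|=2$ to get oriented pairs. These have $k$ pairwise independent cyclic normal quotients, and in both cases $\mu=m/|V|$.

Taking $|V|=m_2$ and all the nontrivial characters gives $k=m_2-1$.

For the second bound take $|V|=m_2$, fix $v_0\neq1$ in $V$, and use the $m_2/2$ characters with $\psi(v_0)=-1$. Then $-1\in U$. Take all $r_i=3$, and in the oriented case choose $A$ not containing $-1$. The datum is folded, so $\Ga$ is not bipartite by Lemma~\ref{lem:realise}(b).

If $k<\min\{m_2,m/2\}$, let $|V|$ be the least power of $2$ exceeding $k$. Any $k$ distinct nontrivial characters then generate the dual, and $|V|$ is a proper divisor of $m$. Hence $\mu\geq2$ and $|G_x|\geq2^{r_1}$, where $r_1$ is arbitrary.

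Finally let $V,V'$ be elementary abelian of orders $m_2,m'_2$. Index the coordinates by all the characters of $V\times V'$ that are nontrivial on both factors. Let $A,B$ be the images of $V,V'$ in $E$, and take all $r_i=4$. This intransitive datum is projective with $k=(m_2-1)(m'_2-1)$, and Lemma~\ref{lem:realise} applies. \qed

\section{Oriented pairs of valency four}\label{sec:four}

We first evaluate $\rho$ for codes of order $4$. Such a projective code is either $\{\pm1\}^2$, or the subgroup of $\{\pm1\}^3$ on which $\chi_1\chi_2\chi_3=1$. In the first case we put $\chi_3=\chi_1\chi_2$ and $r_3=2$.

\begin{lemma}\label{lem:four}
Let $(\br;U,A)$ be projective and not folded, with $|U|=4$, and let $s_i=\lcm(2,r_i)$ for $i=1,2,3$. Then $\rho(\chi_i)=s_i$, unless $s_i$ is the only one of $s_1,s_2,s_3$ not divisible by $4$, in which case $\rho(\chi_i)=2s_i$.
\end{lemma}

\begin{proof}
The map $(\chi_1,\chi_2,\chi_3)$ sends $\hat I$ onto the lattice spanned by $(0,2,2)$, $(2,0,2)$ and $(2,2,0)$. This lattice consists of the triples of even integers whose sum is divisible by $4$. By \eqref{eq:rho}, $\rho(\chi_i)$ is the least positive $i$th entry of such a triple whose entries are divisible by $s_1,s_2,s_3$ respectively. The value $2s_i$ is always possible. The value $s_i$ is possible if and only if $4\mid s_i$ or some other $s_j\equiv2\pmod4$.
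\end{proof}

\noindent\emph{Proof of Corollary~\ref{cor:four}.}\quad
(a) By Theorem~\ref{thm:types}(a), the possible types are the saturated transitive data with $|A|\leq2$, and each is realised by infinitely many $\frac12$-arc-transitive graphs. If $k=1$ the model is itself a cycle, so the datum is saturated. Both choices of $A$ are allowed, and we obtain (i).

If $k\geq2$ then $|U|=4$ and $|A|=2$. Exactly one of $\chi_1,\chi_2,\chi_3$ is trivial on $A$, and it may be any of them. A folded datum has $-1\in U\setminus A$. This means that $k=2$ and that $A$ is the kernel of $\chi_1$ or $\chi_2$, which gives (ii). By Lemma~\ref{lem:four}, a datum that is not folded is saturated exactly when $r_1,r_2,r_3$ are even and the number of them congruent to $2$ modulo $4$ is not $1$. This gives (iii) for $k=2$ and (iv) for $k=3$.

(b) Each pair in \cite[Table 1]{AAMP} lies in $\OG(4)$, and has independent cyclic normal quotients $C_r$ and $C_s$ whose kernels meet trivially. The first is unoriented, and the second is oriented exactly in lines 1 and 2. By Theorem~\ref{thm:main} the pair is the model of $((r,s);\{\pm1\}^2,A)$, with $A=\la(-1,1)\ra$ in lines 1 and 2 and $A=\la(-1,-1)\ra$ in lines 3--6.

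The datum is folded only in line 1 with $r,s$ odd, and it is then saturated. In all other cases Proposition~\ref{prop:rho} and Lemma~\ref{lem:four} give maximal cycles of lengths $\lcm(2,r)$ and $\lcm(2,s)$. They give a third, of length $4$, exactly when $4\mid\gcd(r,s)$. The third belongs to $\chi_1\chi_2$, so it is oriented exactly when $A=\la(-1,-1)\ra$. This yields Table~\ref{tbl:four}. (Line 4 of \cite[Table 1]{AAMP} is line 3 with $r$ and $s$ interchanged.)

The number of maximal cycles determines $U$. The subgroup $A$ is the kernel of the character of the oriented cycle if there is one, and is $\la(-1,-1)\ra$ otherwise. So the marked list of lengths determines the type, and the last assertion follows from Corollary~\ref{cor:type}(c). \qed

\medskip
For example, $(\Ga_2(r,s),G_2(r,s))\cong(\Ga^+(2r,2s),H^+(2r,2s))$ for odd $r,s$. Also $(\Ga^+(r,4),G^+(r,4))\cong(\Ga^+(r,4),H^+(r,4))$ whenever $4$ divides $r$.

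\end{document}
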